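\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\counterwithin{equation}{section}

\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\title{An exact positive fraction Erd\H os-Szekeres theorem\\ and optimal block-monotone partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suk and Zeng showed that among any $n>(k-1)^2$ distinct real numbers, listed in any order, there are $k$ blocks of size $\Omega(n/k^2)$ in monotone position. Here, we determine the exact threshold. Every sequence of $(3s-2)(k-1)^2+s$ distinct real numbers contains a block-monotone subsequence of depth $k$ and block-size $s$, and for no $k$ and $s$ can this length be reduced. The case $s=1$ is the Erd\H os-Szekeres theorem. Our proof finds the subsequence in $O(n\log n)$ time. We also show that all but at most $(k-1)^2$ entries of any sequence can be split into $O(k)$ block-monotone subsequences of depth $k$. This is optimal up to the constant, and improves the earlier bound of $O(k^2\log k)$. These results answer both questions posed by Suk and Zeng, and they give a better bound for monotone biarc diagrams.
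\end{abstract}

\section{Introduction}\label{sec:intro}

The theorem of Erd\H os and Szekeres \cite{es35} from 1935 says that $(k-1)^2+1$ distinct real numbers, listed in any order, include a monotone subsequence of length $k$, and that $(k-1)^2$ numbers need not. The survey of Steele \cite{St} collects many of its proofs and variants.

In this paper, we prove an equally precise statement in which the $k$ entries are replaced by $k$ blocks. Following Suk and Zeng \cite{SZ}, we call a sequence of $ks$ distinct real numbers \emph{block-increasing} of \emph{depth} $k$ and \emph{block-size} $s$ if, when it is cut into $k$ consecutive blocks of $s$ entries, each entry is smaller than all entries of later blocks. \emph{Block-decreasing} sequences are defined symmetrically, and \emph{block-monotone} means either of the two.

The main theorem of \cite{SZ} gives, in any sequence of length $n>(k-1)^2$, a block-monotone subsequence of depth $k$ and block-size at least $n/(40k)^2$, together with an $O(n^2\log n)$-time algorithm. Its proof labels the entries with $k^2$ labels, and then looks for two entries of the same label that span a rectangle containing many others. The latter problem was recently solved exactly by Balachandran, Ramdas, and Shankar \cite{BRS}, and inserting their result into the proof raises the block-size to about $n/(5k^2)$. Fox and Pham \cite{FP} studied the analogous problem for general partial orders. Our first result gives the exact answer for sequences.

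\begin{theorem}\label{main}
Let $k$ and $s$ be positive integers. If
\[n\geq (3s-2)(k-1)^2+s,\]
then every sequence of $n$ distinct real numbers has a block-monotone subsequence of depth $k$ and block-size $s$, and one can be found in $O(n\log n)$ time. For every smaller $n$, some sequence has no such subsequence.
\end{theorem}

\noindent Equivalently, for $n>(k-1)^2$, the largest block-size that can be guaranteed at depth $k$ is
\begin{equation}\label{eq:size}
\left\lfloor \frac{n+2(k-1)^2}{3(k-1)^2+1}\right\rfloor .
\end{equation}
The running time answers the question in \cite[Section 5]{SZ} of whether almost linear time is possible for all $k$. We deduce Theorem~\ref{main} from an exact result that allows different depths and block-sizes in the two directions.

B\'ar\'any and Valtr \cite{BV} proved a positive fraction theorem for points in convex position, and P\'or and Valtr \cite{PV} strengthened it to a partition theorem. In the same spirit, Suk and Zeng partitioned all but $(k-1)^2$ entries of any sequence into $O(k^2\log k)$ block-monotone subsequences of depth at least $k$. They noted that $k$ parts may be needed, and asked for the true order of magnitude. Our next result shows that it is linear.

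\begin{theorem}\label{partition}
Let $k$ be a positive integer. From any finite sequence of distinct real numbers, one can delete at most $(k-1)^2$ entries and partition the rest into $O(k)$ block-monotone subsequences of depth exactly $k$.
\end{theorem}

We give one application of Theorem~\ref{partition}.

\medskip

\noindent\textbf{Monotone biarc diagrams.} In a \emph{monotone biarc diagram} of a graph, the vertices lie on a horizontal line, and every edge is an $x$-monotone curve made of one or two half-circles centered on that line. Bar-Yehuda and Fogel \cite{BF} split the edges of any ordered graph into $O(\sqrt{|E|})$ crossing-free diagrams. When an $\epsilon$-fraction of the pairs of edges may cross, $O(\epsilon^{-2}\log(\epsilon^{-1})\log|E|)$ diagrams suffice \cite{SZ}. We improve the dependence on $\epsilon$.

\begin{theorem}\label{biarc}
Let $0<\epsilon<1$, and let $G=(V,E)$ be a graph with ordered vertex set and $|E|\geq 2$. Then $E$ has a partition into $O(\epsilon^{-1}\log|E|)$ sets $E_i$ such that each $(V,E_i)$ has a monotone biarc diagram that respects the order of $V$ and has at most $\epsilon|E_i|^2$ crossing pairs of edges.
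\end{theorem}

The rest of the paper runs as follows. Section~\ref{sec:main_proof} proves Theorem~\ref{main} in its two-directional form. Theorem~\ref{partition} is proved in Section~\ref{sec:partition} and Theorem~\ref{biarc} in Section~\ref{sec:applications}. We close with some open problems in Section~\ref{sec:remarks}.

\section{An exact result for monotone chains}\label{sec:main_proof}

We view an entry $a_m$ as the point $(m,a_m)$, so the points of any set we consider have distinct $x$-coordinates and distinct $y$-coordinates. The four open quadrants at a point $p$ are written $\NE(p)$, $\NW(p)$, $\SE(p)$, and $\SW(p)$. An \emph{increasing chain} is a list of point sets, called \emph{blocks}, in which every point lies northeast of all points of earlier blocks. In a \emph{decreasing chain}, it lies southeast of them. For a real $s>0$, a \emph{$(k,s)$-chain} is a chain of $k$ blocks with $\lceil s\rceil$ points each.

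\begin{theorem}\label{offdiag}
Let $k,l\geq 2$ and $s,t\geq 1$ be integers. The greatest length of a sequence of distinct real numbers with no increasing $(k,s)$-chain and no decreasing $(l,t)$-chain is
\[N=(k-1)(l-1)+k(l-1)(s-1)+(k-1)l(t-1)+(k-2)(l-2)(\min\{s,t\}-1).\]
In a sequence of length $n>N$, one of the two chains can be found in $O(n\log n)$ time.
\end{theorem}

\noindent We prove the two bounds as separate lemmas. The upper bound starts from Seidenberg's labeling \cite{Se}, as in \cite{SZ}, and from the thresholds used to compute longest increasing subsequences \cite{Fr}. The new point is that we do not bound the label classes one at a time. Neighboring classes share their rectangles, and this brings the count down to three rectangles per label.

\begin{lemma}\label{upper}
In any sequence $(a_1,\dots,a_n)$ of distinct real numbers with $n>N$, one can find an increasing $(k,s)$-chain or a decreasing $(l,t)$-chain in $O(n\log n)$ time.
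\end{lemma}

\begin{proof}
We read the entries in order and maintain thresholds $u_0\leq \dots\leq u_k$ and $d_0\geq\dots\geq d_l$. Initially $u_0=-\infty$ and $d_0=+\infty$, all other $u_i$ are $+\infty$, and all other $d_j$ are $-\infty$. The $u_i$ will only decrease and the $d_j$ will only increase. A finite $u_i$ will be the largest entry of an increasing $(i,s)$-chain among the entries read so far, and a finite $d_j$ the smallest entry of a decreasing $(j,t)$-chain. We stop as soon as $u_k$ or $d_l$ is finite.

Write $u_i(m)$ and $d_j(m)$ for the values after step $m$. Let $T(i,j)$ be the least $m\geq 0$ with $u_i(m)\leq d_j(m)$, and let $T(i,j)=n+1$ if there is none. When $T(i,j)\leq n$, set $h(i,j)=u_i(T(i,j))$. Each pair $(i,j)$ with $i<k$ and $j<l$ has two buckets $I(i,j)$ and $D(i,j)$, initially empty.

At step $m$, the entry $a_m$ gets the \emph{label} $(i,j)$ determined by
\[u_i(m-1)<a_m<u_{i+1}(m-1)\quad\text{and}\quad d_j(m-1)>a_m>d_{j+1}(m-1).\]
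Then we do the following.
\begin{itemize}
\item For $j'\in\{j,j+1\}$ with $j'<l$: if $T(i,j')<m$ and $a_m>h(i,j')$, add $a_m$ to $I(i,j')$. If this bucket now has an $s$-th smallest member and it is below $u_{i+1}$, make it the new $u_{i+1}$.
\item For $i'\in\{i,i+1\}$ with $i'<k$: if $T(i',j)<m$ and $a_m<h(i',j)$, add $a_m$ to $D(i',j)$. If this bucket now has a $t$-th largest member and it is above $d_{j+1}$, make it the new $d_{j+1}$.
\end{itemize}
The members of $I(i,j)$ come after step $T=T(i,j)$ and exceed $u_i(T)$, so any $s$ of them extend the chain that witnesses $u_i(T)$. The members of $D(i,j)$ come after step $T$ and are below $h(i,j)\leq d_j(T)$, so any $t$ of them extend the chain that witnesses $d_j(T)$. Hence the thresholds keep their order and their meaning. Moreover, after every step,
\begin{equation}\label{eq:inv}
\begin{split}
&\text{at most $s-1$ members of $I(i,j)$ are below $u_{i+1}$, and}\\
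&\text{at most $t-1$ members of $D(i,j)$ are above $d_{j+1}$.}
\end{split}
\end{equation}

Suppose that $u_k$ and $d_l$ never become finite. We show that $n\leq N$. We have $T(i,j)=0$ if $i=0$ or $j=0$. Otherwise $T(i,j)\geq1$, and $T(i,j)=n+1$ if $i=k$ or $j=l$. Discard every entry whose index is one of the numbers $T(i,j)$. This removes at most $(k-1)(l-1)$ entries.

For $0\leq i<k$ and $1\leq j<l$, let $I^*(i,j)$ consist of the members of $I(i,j)$ that come before step $T(i+1,j)$ and are below $u_{i+1}(T(i+1,j)-1)$. For $1\leq i<k$ and $0\leq j<l$, let $D^*(i,j)$ consist of the members of $D(i,j)$ that come before step $T(i,j+1)$ and are above $d_{j+1}(T(i,j+1)-1)$. By \eqref{eq:inv}, these sets hold at most $k(l-1)(s-1)+(k-1)l(t-1)$ entries in total. Call an entry \emph{stray} if it was not discarded and lies in none of them. It remains to show that a label $(i,j)$ has at most $\min\{s,t\}-1$ stray entries, and none unless $1\leq i\leq k-2$ and $1\leq j\leq l-2$.

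Fix $(i,j)$, and write $h=h(i,j)$ and
\[T_1=T(i+1,j),\qquad T_2=T(i,j+1),\qquad T_3=T(i+1,j+1).\]
Choose a real number $g$, different from all entries, with
\[d_{j+1}(T_3-1)<g<u_{i+1}(T_3-1).\]
If $i=k-1$, we take $g$ above all entries. If $i<k-1$ and $j=l-1$, we take it below all entries. Let $a_m$ be a stray entry with label $(i,j)$. The definition of the label gives $T(i,j)<m<T_3$. Also $a_m\neq h$, since $h$ is infinite or an earlier entry. We make four observations.
\begin{enumerate}
\item[(a)] If $m<T_1$, then $j\geq1$ and $a_m<d_j(m-1)\leq d_j(T_1-1)<u_{i+1}(T_1-1)$. As $a_m\notin I^*(i,j)$, we get $a_m<h$.
\item[(b)] If $m<T_2$, then $i\geq1$ and $a_m>u_i(m-1)\geq u_i(T_2-1)>d_{j+1}(T_2-1)$. As $a_m\notin D^*(i,j)$, we get $a_m>h$.
\item[(c)] If $m>T_2$, then $a_m>g$. Indeed, if $j<l-1$, then $a_m>d_{j+1}(m-1)\geq d_{j+1}(T_2)\geq h(i,j+1)$, so $a_m\in I(i,j+1)$, and $a_m<g$ would put it in $I^*(i,j+1)$. If $j=l-1$, then $m>T_2$ forces $i=0$, and $g$ is below all entries.
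\item[(d)] If $m>T_1$, then $a_m<g$. Indeed, if $i<k-1$, then $a_m<u_{i+1}(m-1)\leq h(i+1,j)$, so $a_m\in D(i+1,j)$, and $a_m>g$ would put it in $D^*(i+1,j)$. If $i=k-1$, then $g$ is above all entries.
\end{enumerate}
Since (a) contradicts (b) and (c) contradicts (d), the index $m$ lies between $T_1$ and $T_2$. Which of the next two cases holds depends only on the label.

\medskip

\noindent\emph{Case 1.} Suppose $T_2<m<T_1$. Then $j\geq1$ and $g<a_m<h$. As $h(0,j)=-\infty$, we have $i\geq1$. Hence $T_2<m$ gives $j\leq l-2$, and $g<a_m$ gives $i\leq k-2$. The stray entries all lie in $D(i,j)$, come before step $T_3$, and exceed $g>d_{j+1}(T_3-1)$, so there are at most $t-1$ of them by \eqref{eq:inv}. By (c) and (a), they also lie in $I(i,j+1)$, come before step $T_1$, and are below $u_{i+1}(T_1-1)$. So there are at most $s-1$ of them.

\medskip

\noindent\emph{Case 2.} Suppose $T_1<m<T_2$. Then $i\geq1$ and $h<a_m<g$. As $h(i,0)=+\infty$, we have $j\geq1$. Hence $T_1<m$ gives $i\leq k-2$, and $a_m<g$ gives $j\leq l-2$. The stray entries all lie in $I(i,j)$, come before step $T_3$, and are below $g<u_{i+1}(T_3-1)$, so there are at most $s-1$ of them. By (d) and (b), they also lie in $D(i+1,j)$, come before step $T_2$, and exceed $d_{j+1}(T_2-1)$. So there are at most $t-1$ of them.

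\medskip

This proves $n\leq N$. Thus for $n>N$ the procedure finds a chain, and we now bound its running time. A label is found by binary search. Each entry enters at most three buckets, and a heap maintains the $s$ smallest or $t$ largest members of a bucket. The pairs with $u_i\leq d_j$ form an initial segment of each row and each column of the array of pairs. So one pointer per row and per column detects all the times $T(i,j)$, in $O(n+kl)=O(n)$ operations in total. Finally, we record the bucket and step of every threshold update, and at step $T(i,j)$ we record the latest updates of $u_i$ and $d_j$. Following these records backwards, we read the blocks of the chain from distinct buckets, whose total size is at most $3n$. Everything takes $O(n\log n)$ time.
\end{proof}

\begin{lemma}\label{lower}
There is a set of $N$ points with no increasing $(k,s)$-chain and no decreasing $(l,t)$-chain.
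\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. For $1\leq\alpha\leq 2k-1$ and $1\leq\beta\leq 2l-1$, put $x=\alpha+\beta$ and $y=\alpha-\beta$, and place a cluster $C(\alpha,\beta)$, of diameter much less than $\epsilon$, at
\[\bigl(x+(-1)^x\epsilon y,\ y-(-1)^x\epsilon x\bigr).\]
The cluster consists of
\begin{itemize}
\item one point, if $\alpha$ and $\beta$ are even;
\item $s-1$ points in increasing position, if $\alpha$ is odd and $\beta$ is even;
\item $t-1$ points in decreasing position, if $\alpha$ is even and $\beta$ is odd;
\item any $\min\{s,t\}-1$ points, if $\alpha$ and $\beta$ are odd, $1<\alpha<2k-1$, and $1<\beta<2l-1$.
\end{itemize}
All other clusters are empty, so there are $N$ points. Call $\alpha$ the \emph{level} of the cluster. From the coordinates, $C(\alpha+\delta,\beta')$ is northeast of $C(\alpha,\beta)$ exactly when $\delta\geq1$ and
\begin{equation}\label{eq:order}
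\beta'-\beta\in
\begin{cases}
[-\delta,\delta-1] & \text{if $\alpha+\beta$ is even,}\\
[-\delta+1,\delta] & \text{if $\alpha+\beta$ is odd.}
\end{cases}
\end{equation}

Suppose $B_1,\dots,B_k$ is an increasing $(k,s)$-chain. We claim that for $1\leq i\leq k-1$, every point of $B_{i+1}$ has level at least $2i+1$, and those of level $2i+1$ lie in $C(2i+1,2j-1)\cup C(2i+1,2j)$ for a single $j$. We use induction on $i$, so we may assume that all points of $B_i$ have level at least $2i-1$.

If $B_i$ has a point $z$ of level at least $2i+1$, the claim is clear, since a point northeast of $z$ has a higher level or lies in the same cluster. If $B_i$ has a point $z\in C(2i,\beta)$, then no point of level $2i$ is northeast of $z$. By \eqref{eq:order}, the points of level $2i+1$ northeast of $z$ have second index in $\{\beta-1,\beta\}$ for even $\beta$, and in $\{\beta,\beta+1\}$ for odd $\beta$. Again the claim holds.

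Otherwise $B_i$ lies in level $2i-1$, where every cluster has fewer than $s$ points. So it meets two clusters $C(2i-1,\beta)$ and $C(2i-1,\beta')$ with $\beta<\beta'$. Here $\beta'=2j$ is even: for $i>1$ by the induction hypothesis, and for $i=1$ because the other clusters of level $1$ are empty. No point of level $2i-1$ is northeast of points in both clusters. By \eqref{eq:order}, such a point of level $2i$ would have second index at least $2j$ and at most $2j-1$, and such a point of level $2i+1$ has second index at least $2j-1$ and at most $2j$. This proves the claim.

For $i=k-1$, the claim puts $B_k$ inside two clusters of the top level. One of them is empty and the other has $s-1$ points, a contradiction.

The relabeling $(\alpha,\beta)\mapsto(\beta,2k-\alpha)$ corresponds to a quarter turn of the plane. Up to the order of the coordinates, it carries our set to the same construction with $(k,s)$ and $(l,t)$ exchanged, and it turns decreasing chains into increasing ones. So there is no decreasing $(l,t)$-chain either.
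\end{proof}

\begin{proof}[Proof of Theorems \ref{offdiag} and \ref{main}]
Lemmas~\ref{upper} and~\ref{lower} give Theorem~\ref{offdiag}. Theorem~\ref{main} is trivial for $k=1$. For $k=l\geq2$ and $s=t$, we have
\[N+1=(k-1)^2+(s-1)\bigl(3(k-1)^2+1\bigr)+1=(3s-2)(k-1)^2+s.\qedhere\]
\end{proof}

\begin{remark}
For $k=l=s=t=2$, the construction is the permutation $41352$. The extremal example in \cite{BRS} is also a blow-up of this permutation.
\end{remark}

\section{Block-monotone sequence partition}\label{sec:partition}

We now prove Theorem~\ref{partition}, again in the language of point sets. Throughout this section, $k\geq2$ and $K=18k$, the letters $s$ and $w$ denote positive integers, and all implied constants are absolute. It is convenient to work with sets that are more flexible than block-monotone ones.

\begin{definition}
A point set is an \emph{increasing $w$-band} if it can be listed as $z_1,\dots,z_m$ so that $z_j\in\NE(z_i)$ whenever $j-i\geq w$. \emph{Decreasing $w$-bands} are defined with $\SE$ in place of $\NE$. A \emph{good band} is a set that, for some $w$, is a $w$-band with at least $Kw$ points.
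\end{definition}

A subset of a $w$-band is a $w$-band, and so is the union of a chain whose blocks have at most $w$ points. In particular, every $(K,w)$-chain is a good band. We say that two points \emph{conflict} if one is southeast of the other. We need two facts.

\begin{fact}\label{fact_band}
Each point of an increasing $w$-band conflicts with fewer than $2w$ of its points. Conversely, a set in which each point conflicts with at most $w$ others is an increasing $2w$-band. An $rw$-band is a union of $r$ disjoint $w$-bands.
\end{fact}
The first statement is immediate. For the second, list the points from left to right. If $z_i$ and $z_j$ conflict, then every point between them conflicts with one of the two, so $j-i<2w$. For the third, split the list by the residue of the index modulo $r$.

\begin{fact}\label{fact_greedy}
Let $X$ be a set of $m$ points.
\begin{enumerate}
\item[(i)] For $r\geq2$, one can remove $O(K\log r)$ disjoint good bands from $X$ so that at most $\max\{m/r,K^2\}$ points remain.
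\item[(ii)] $X$ can be partitioned into $O(\sqrt{m/w}+1)$ monotone chains with blocks of at most $w$ points.
\end{enumerate}
\end{fact}
Both follow by applying Theorem~\ref{main} repeatedly. For (i), if $m>K^2$, then \eqref{eq:size} gives a chain of depth $K$ and block-size at least $m/(4K^2)$, which is a $1/(4K)$-fraction of the set. For (ii), if $m\geq3w$, there is a $(\lfloor\sqrt{m/(3w)}\rfloor,w)$-chain, and removing it lowers $\sqrt{m/w}$ by $\Omega(1)$. The last fewer than $3w$ points form at most three single blocks.

\medskip

As in \cite{PV,SZ}, we will cover most of the points first, and then absorb the leftover into structures that are much heavier than it. The first lemma applies when there are no such structures.

\begin{lemma}\label{lem_poor}
A point set with no decreasing $(2K,s)$-chain can be partitioned into $O(K)$ good bands and $O(K^2s)$ remaining points. By reflection, the same holds with ``increasing'' in place of ``decreasing''.
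\end{lemma}

The second lemma is the main step. It prepares the leftover for absorption in a direction of our choice.

\begin{lemma}\label{lem_direction}
Every set of at most $K^2s$ points can be partitioned into $O(K)$ good bands and $O(K)$ increasing $s$-bands.
\end{lemma}

Let $\Lambda$ be a large absolute constant, to be fixed in the proof of the third lemma. A monotone chain \emph{fits} a quadrant at $p$ if it lies in that quadrant, and it is increasing in the case of $\NE(p)$ or $\SW(p)$, and decreasing in the case of $\NW(p)$ or $\SE(p)$. Given a point set $P$, a quadrant at $p$ is \emph{$s$-rich} if, for every $Z\subset P$ with $|Z|\leq\Lambda K^2s$, some $(2K,s)$-chain in $P\setminus Z$ fits it.

\begin{lemma}\label{lem_absorb}
Let $Y\subset P$ with $|Y|\leq K^2s$, and suppose that $\NE(p)$ is $s$-rich for every $p\in Y$. Then $Y$ is covered by $O(K)$ good bands in $P$, with no point lying in more than two of them. By rotation, the same holds for each of the other three quadrants.
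\end{lemma}

We first show how these lemmas give the theorem.

\begin{proof}[Proof of Theorem~\ref{partition}]
The case $k=1$ is trivial. Let $P$ be the given nonempty point set, and call $P$ \emph{$s$-rich} if each of its points has an $s$-rich quadrant. Suppose $P$ is not $s$-rich. Then there are a point $p$ and a set $Z$ of at most $4\Lambda K^2s$ points such that no $(2K,s)$-chain in $P\setminus Z$ fits any quadrant at $p$. Applying Lemma~\ref{lem_poor} in each quadrant, we partition $P$ into $O(K)$ good bands and $O(K^2s)$ remaining points.

We claim that all but $O(K^2)$ points of $P$ are covered by $O(K)$ good bands, with no point in more than nine of them. If $P$ is not $1$-rich, we have just proved this. Otherwise, since $P$ is not $s$-rich for $s>|P|$, we can choose $s$ so that $P$ is $s$-rich but not $(s+1)$-rich. By the previous paragraph and Fact~\ref{fact_greedy}(i), we can partition $P$ into $O(K)$ good bands and a set $Y$ of at most $K^2s$ points. Split $Y$ into four parts according to which quadrant is $s$-rich, and apply Lemma~\ref{lem_absorb} to each part. The claim follows.

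Let the bands be $X_1,X_2,\dots$, where $X_i$ is a $w_i$-band with $|X_i|\geq18kw_i$. The union of any subfamily has at least $\sum|X_i|/9\geq\sum2kw_i$ points, with the sums taken over the subfamily. By Hall's theorem, we can give each $X_i$ a set of $2kw_i$ of its points, with these sets pairwise disjoint. Give each other covered point to any band that contains it. We now have disjoint $w_i$-bands with at least $2kw_i$ points each.

From each band, set aside fewer than $2k$ points, and cut the rest of its list into $2k$ intervals of a common length, which is at least $w_i$. The odd-numbered intervals form a block-monotone set of depth $k$, and so do the even-numbered ones. This gives $O(k)$ parts and leaves $O(k^2)$ points. By the Erd\H os-Szekeres theorem, we can remove $O(k)$ monotone subsequences of length $k$ from these until at most $(k-1)^2$ points remain.
\end{proof}

We now prove Lemmas \ref{lem_poor}, \ref{lem_direction}, and \ref{lem_absorb}. The first two use a grid. Given a set $X$ and an integer $w$, cut the plane into $\lceil|X|/w\rceil$ columns and equally many rows, each containing at most $w$ points of $X$. A cell is \emph{strictly northwest} of another if it is both in a column further left and in a higher row. Let $X^N$ be the set of points of $X$ whose cell has no nonempty cell strictly northwest of it. Define $X^S$ in the same way with southeast, and put $X^M=X\setminus(X^N\cup X^S)$. For a real $\tau>0$, we call $X$ \emph{$\tau$-thin} if $|X\cap\SE(p)\cap\NW(q)|<\tau$ for all $p,q\in X$.

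\begin{lemma}\label{lem_grid}
The following hold.
\begin{enumerate}
\item[(i)] $X^N$ and $X^S$ are increasing $w$-bands. If $p,q\in X$ and $q\in\SE(p)$, then $q\in X^N$ implies $p\in X^N$, and $p\in X^S$ implies $q\in X^S$.
\item[(ii)] If $X$ is $\tau$-thin, then $|X^M|\leq2\tau|X|/w$, and each point of $X^S\setminus X^N$ has fewer than $2\tau$ points of $X^S\setminus X^N$ to its northwest.
\item[(iii)] If each point of $X$ has fewer than $\tau$ points of $X$ to its northwest, then $|X\setminus X^S|\leq2\tau|X|/w$.
\end{enumerate}
\end{lemma}

\begin{proof}
No cell of $X^N$ is strictly northwest of another, so these cells can be listed with both the column and the row nondecreasing. List the points cell by cell. The points of any one row or column are consecutive in this list, and there are at most $w$ of them. So $X^N$ is an increasing $w$-band, and the same argument applies to $X^S$. The rest of (i) is immediate from the definitions.

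Group the cells into diagonals running from northwest to southeast. The cells of $X\setminus X^S$ avoid the last column and the bottom row, so they meet at most $2|X|/w$ diagonals. On one diagonal, all points of $X\setminus X^S$ are northwest of a single point of $X$, namely any point in a cell strictly southeast of the last of their cells. This gives (iii). Likewise, the points of $X^M$ on one diagonal are all southeast of a single point of $X$ too, which gives the bound on $|X^M|$.

Finally, let $q\in X^S\setminus X^N$. The points of $X^S\setminus X^N$ northwest of $q$ lie in the row or the column of $q$. Among those in the row, the leftmost cell has a point $p\in X$ in a cell strictly northwest of it. All of them lie in $\SE(p)\cap\NW(q)$, so there are fewer than $\tau$. The column is handled in the same way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_poor}]
Label each point $p$ by the largest $i\geq0$ such that $\NW(p)$ contains a decreasing $(i,s)$-chain. There are at most $2K$ labels, and each label class $X$ is $s$-thin. It suffices to cover all but $O(Ks)$ points of $X$ by at most two disjoint good bands.

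We may assume $|X|\geq36Ks$. Take $w=\lfloor|X|/(3K)\rfloor\geq|X|/(6K)$. By Lemma~\ref{lem_grid}(ii), $|X^M|\leq12Ks\leq|X|/3$. So $X^N$ or $X^S$ has at least $|X|/3\geq Kw$ points. After a half-turn if necessary, $X^N$ does, and it is a good band.

Let $X'=X^S\setminus X^N$. We may assume $|X'|\geq32Ks$. Each point of $X'$ has fewer than $2s$ points of $X'$ to its northwest. Apply Lemma~\ref{lem_grid}(iii) to $X'$ with $w'=\lfloor|X'|/(2K)\rfloor\geq|X'|/(4K)$. It gives a $w'$-band that misses at most $16Ks\leq|X'|/2$ points of $X'$. This band has at least $Kw'$ points, so it is good.
\end{proof}

The idea for Lemma~\ref{lem_direction} is as follows. We color the points with $O(K)$ colors so that the color classes are increasing bands, apart from a few exceptional points. Exceptional points are cheap to remove if there are heavy decreasing chains to attach them to. Using up these chains changes the coloring, so we repeat the process many times and finally average the colorings.

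\begin{proof}[Proof of Lemma~\ref{lem_direction}]
Let $\tau_j=16^{-j}s$ and $J=\lceil\log_2K\rceil$. We keep a current set $W$, initially the given set, and remove good bands and increasing $s$-bands from it. First we remove decreasing $(K,s)$-chains for as long as possible. There are at most $K$ of them.

For $p\in W$, let $r^N(p)$ be the least $j\in\{1,\dots,J\}$ such that $W\cap\NW(p)$ contains a decreasing $(K,\tau_j)$-chain, or $J+1$ if there is no such $j$. Define $r^S(p)$ in the same way with $\SE(p)$. The \emph{rank} of $p$ is $r(p)=\min\{r^N(p),r^S(p)\}$. Ranks can only increase as $W$ shrinks, and
\begin{equation}\label{eq:rank}
\text{neither $W\cap\NW(p)$ nor $W\cap\SE(p)$ contains a decreasing $(K,\tau_{r(p)-1})$-chain.}
\end{equation}

\noindent\emph{Step 1: a coloring of the current set.} We construct an integer-valued function $c$ on $W$, with values in a fixed interval of length $O(K)$, and a set of \emph{exceptional} points, such that:
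\begin{enumerate}
\item[(a)] $c(p)\leq c(q)$ whenever $q\in\SE(p)$;
\item[(b)] a point that is not exceptional conflicts with fewer than $2s$ points of its own color;
\item[(c)] at most $2^{10}\cdot256^{-j}K^2s$ exceptional points have rank $j$, for each $j\leq J+1$.
\end{enumerate}

Call a set $B\subset W$ \emph{heavy} if $|B|\geq\tau_{r(z)-1}$ for some $z\in B$. There is no decreasing chain of $2K$ heavy blocks. Indeed, its smallest block would have $K$ blocks on one side, contradicting \eqref{eq:rank} for the corresponding point $z$. Let $g(p)<2K$ be the largest number of blocks in a decreasing chain of heavy blocks in $\NW(p)$.

Split $W$ into classes according to the triple $(g,r^N,r^S)$. A class $X$ of rank $j$ is $\tau_{j-1}$-thin. Otherwise there would be a heavy block in $\SE(p)\cap\NW(q)$ for some $p,q\in X$, giving $g(q)>g(p)$. Apply the grid construction with $w=s$ to $X$, and then apply it afresh to $V=X^M$. Define $e=0,1,2,3,4$ on the sets
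\[X^N,\qquad V^N,\qquad V^M,\qquad V^S\setminus V^N,\qquad X^S\setminus X^N,\]
respectively, and declare the points of $V^M$ exceptional. By Lemma~\ref{lem_grid}, the other four sets are increasing $s$-bands, $e$ is nondecreasing towards the southeast within $X$, and $|V^M|\leq4(\tau_{j-1}/s)^2|X|$. Summing the last bound over the classes of rank $j$ gives (c). Now set
\[c=5(g-r^N+r^S)+e.\]
Each of $g$, $-r^N$, and $r^S$ is nondecreasing towards the southeast. This gives (a). It also shows that two conflicting points of the same color have the same class and the same value of $e$, so (b) follows from Fact~\ref{fact_band}.

\medskip

\noindent\emph{Step 2: removing points that are often exceptional.} We run $2^{J+3}$ rounds. In round $i$, we apply Step 1 to the current $W$, and call the resulting coloring $c_i$. For each $j\in\{1,\dots,J\}$, divide the rounds into $2^{j+3}$ intervals of equal length, called \emph{$j$-epochs}.

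At the end of each $j$-epoch, \emph{mark} the points of $W$ that were exceptional with rank $j$ in more than a $2^{-j-3}$-fraction of its rounds. By (c), at most $2^{13}\cdot128^{-j}K^2s$ points are marked. By Fact~\ref{fact_greedy}(ii), they can be partitioned into $O(8^{-j/2}K+1)$ monotone chains with blocks of at most $\lceil\tau_j\rceil\leq s$ points. We remove the increasing chains from $W$, as they are increasing $s$-bands.

We treat the decreasing chains $B_1,\dots,B_m$ one at a time, always ignoring points that have already left $W$. Find the first block $B_a$, if any, that has a point $z$ for which $W\cap\NW(z)$ contains a decreasing $(K,\tau_j)$-chain $A$. Then $A\cup B_{a+1}\cup\dots\cup B_m$ is a good band, and we remove it. We also remove what is left of $B_a$, which is an increasing $s$-band because it has at most $s$ points. Then we do the symmetric operation on the surviving blocks, using the last block that has a point with such a chain to its southeast.

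After this, every marked point that is still in $W$ has rank greater than $j$. The number of bands removed over all epochs is
\[\sum_{j=1}^J2^{j+3}\cdot O(8^{-j/2}K+1)=O(K).\]

\noindent\emph{Step 3: averaging.} Consider a point $p$ that survives all rounds. For each $j\leq J$, it was marked in at most one $j$-epoch. So it was exceptional with rank $j$ in at most a $2\cdot2^{-j-3}$-fraction of all rounds, and these fractions sum to at most $1/4$. By (c), each round has at most $4s/K^6$ exceptional points of rank $J+1$. So at most $16s/K^6\leq s$ points were exceptional with rank $J+1$ in more than a quarter of the rounds. We remove them as one $s$-band. Each remaining point was non-exceptional in at least half of the rounds.

Let $\bar c$ be the average of the colorings $c_i$. Suppose two remaining points $p$ and $q$ conflict and $|\bar c(p)-\bar c(q)|<1/4$. By (a), the integers $c_i(p)-c_i(q)$ are all nonnegative or all nonpositive, so they vanish in more than three quarters of the rounds. Hence, in more than a quarter of the rounds, $p$ is not exceptional and $c_i(p)=c_i(q)$. By (b) and double counting, each $p$ has fewer than $8s$ such points $q$. By Fact~\ref{fact_band}, each of the $O(K)$ level sets of $\lfloor4\bar c\rfloor$ is an increasing $16s$-band, and so splits into $16$ increasing $s$-bands.
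\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_absorb}]
Partition $Y$ by Lemma~\ref{lem_direction}, and keep the good bands. To cover the other points, we \emph{reserve} pairwise disjoint increasing $(K,s)$-chains in $P$. We will reserve $O(K)$ of them, with an implied constant that does not depend on $\Lambda$, and we fix $\Lambda$ to be this constant. Then at all times, every $p\in Y$ has an increasing $(2K,s)$-chain of unreserved points in $\NE(p)$. Each point of $Y$ will be assigned to one band, and each reserved chain will be used in at most one band. So no point will lie in more than two bands.

For each increasing $s$-band $z_1,\dots,z_m$ of the partition with $m>s$, reserve a chain in $\NE(z_m)$. The points $z_1,\dots,z_{m-s}$ are southwest of $z_m$, so together with this chain they form a good band. This leaves $O(Ks)$ points of $Y$, which we split into $O(1)$ sets of at most $Ks$ points. We treat each such set $R$ by repeating the following move.

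Let $p$ be the highest point of $R$. Take an unreserved increasing $(2K,s)$-chain in $\NE(p)$, with first half $A'$ and second half $A''$. Among all unreserved increasing $(K,s)$-chains that lie entirely higher than $p$, choose a chain $A$ for which the smallest $x$-coordinate $x_A$ is as large as possible, and reserve it. Since $A''$ was a candidate, $p$ and $A'$ lie to the left of $x_A$. All points of $R$ to the left of $x_A$ are southwest of $A$. If there are at least $s$ such points, move $s$ of them out of $R$ to form a good band with $A$. Otherwise move all of them out of $R$ in the same way, reserve $A'$ as well, and call the move \emph{short}.

At most $K$ moves are not short. We stop when $R$ is empty or after the $K$-th short move. Consider a short move with data $p,A,A'$. Afterwards, all points of $R$ are lower than $p$ and to the right of $x_A$, so they are southeast of $A'$. Let $\tilde p,\tilde A',\tilde A''$ belong to a later move. Both $\tilde A'$ and $\tilde A''$ lie in $\NE(\tilde p)$, and hence to the right of $x_A$. By the choice of $A$, the chain $\tilde A''$ is not entirely higher than $p$. So $\tilde A'$ is entirely lower than $p$, and therefore southeast of $A'$.

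Thus, if there are $K$ short moves, their sets $A'$ followed by what is left of $R$ form a decreasing chain. Its first $K$ blocks have $Ks$ points each, and its last block has at most $Ks$ points. So it is a good band, and it covers the rest of $R$. We have used $O(K)$ bands and reserved $O(K)$ chains in all.
\end{proof}

\begin{remark}
To see that Theorem~\ref{partition} is optimal up to the constant, place $k-1$ increasing runs, each with more than $(k-1)^2$ points, in decreasing position. There is no block-decreasing subsequence of depth $k$, and a block-increasing one lies within a single run. So at least $k-1$ parts are needed.
\end{remark}

\section{Applications}\label{sec:applications}

The proof of Theorem~\ref{biarc} follows that of Suk and Zeng, with Theorem~\ref{partition} replacing their partition theorem. We use two statements from \cite[Section 4.2]{SZ} about a graph on $[n]=\{1,\dots,n\}$ with edge set $E$. First, by a lemma of Bar-Yehuda and Fogel \cite{BF}, there is a $b$ such that each of $[b]$ and $[n]\setminus[b]$ spans at most $|E|/2$ edges. Second, list the edges between these two sets lexicographically, and form the sequence of their right endpoints, breaking ties by a small perturbation. Then the edges of any block-monotone subsequence have a monotone biarc diagram in which only edges of the same block can cross.

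\begin{proof}[Proof of Theorem~\ref{biarc}]
Let $k=\lceil1/\epsilon\rceil$, choose $b$ as above, and apply Theorem~\ref{partition} to the sequence of right endpoints. A part of depth $k$ and block-size $s$ is drawn with at most $k\binom{s}{2}\leq\epsilon(ks)^2$ crossing pairs. By Fact~\ref{fact_greedy}(ii) with $w=1$, the deleted entries split into $O(k)$ monotone subsequences, and these are drawn without crossings. So $O(k)$ diagrams take care of the edges between the two sides.

Now recurse on $[b]$ and on $[n]\setminus[b]$. A diagram from the left side and one from the right side can be drawn together with no new crossings, and the bound is preserved since $\epsilon|E_1|^2+\epsilon|E_2|^2\leq\epsilon(|E_1|+|E_2|)^2$. The recursion has depth $O(\log|E|)$, and each level adds $O(k)$ diagrams.
\end{proof}

\section{Final remarks}\label{sec:remarks}

1. Let $f(k)$ be the least number of parts that always suffices in Theorem~\ref{partition}. We have shown that $f(k)=\Theta(k)$, but our constant is large and we have not tried to optimize it. Does $f(k)/k$ converge, and to what limit?

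\medskip

\noindent 2. We make no claim about the time needed to find the partition in Theorem~\ref{partition}. Can it be found in almost linear time?

\medskip

\noindent 3. Suk and Zeng derived their theorem from a result on block-monotone paths in $q$-colored ordered complete graphs, which is tight up to a factor exponential in $q$. Our proof of Theorem~\ref{offdiag} depends on the planar order and does not sharpen that result. It would be interesting to find the best constant there, even for $q=2$.

\begin{thebibliography}{10}

\bibitem{BRS} N.~Balachandran, O.~Ramdas, and U.~Shankar. Caged subsequences in permutations. arXiv:2608.09770, 2026.

\bibitem{BF} R.~Bar-Yehuda and S.~Fogel. Partitioning a sequence into few monotone subsequences. \emph{Acta Inform.}, 35:421--440, 1998.

\bibitem{BV} I.~B\'ar\'any and P.~Valtr. A positive fraction Erd\H os-Szekeres theorem. \emph{Discrete Comput. Geom.}, 19:335--342, 1998.

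\bibitem{es35} P.~Erd\H os and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{FP} J.~Fox and H.~T. Pham. A multipartite analogue of Dilworth's theorem. arXiv:2401.00827, 2024.

\bibitem{Fr} M.~L. Fredman. On computing the length of longest increasing subsequences. \emph{Discrete Math.}, 11:29--35, 1975.

\bibitem{PV} A.~P\'or and P.~Valtr. The partitioned version of the Erd\H os-Szekeres theorem. \emph{Discrete Comput. Geom.}, 28:625--637, 2002.

\bibitem{Se} A.~Seidenberg. A simple proof of a theorem of Erd\H os and Szekeres. \emph{J. London Math. Soc.}, 34:352, 1959.

\bibitem{St} J.~M. Steele. Variations on the monotone subsequence theme of Erd\H os and Szekeres. In \emph{Discrete Probability and Algorithms}, pages 111--131. Springer, 1995.

\bibitem{SZ} A.~Suk and J.~Zeng. A positive fraction Erd\H os-Szekeres theorem and its applications. \emph{Discrete Comput. Geom.}, 71, 2024. Section numbers refer to arXiv:2112.01750.

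\end{thebibliography}
\end{document}
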